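\documentclass[cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm,mathtools,xspace}
\nolinenumbers
\hideLIPIcs

\newcommand{\bdmst}{\textup{\textsc{Bounded Degree MST}}\xspace}
\newcommand{\sdmst}{\textup{\textsc{Specified Degree MST}}\xspace}
\newcommand{\setmst}{\textup{\textsc{Set of Degrees MST}}\xspace}
\newcommand{\cvxmst}{\textup{\textsc{Convex Degree MST}}\xspace}
\newcommand{\mss}{\textup{\textsc{MSS}}\xspace}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}\xspace}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}\xspace}
\newcommand{\Step}{\ensuremath{\mathsf{Step}}\xspace}
\newcommand{\Table}{\ensuremath{\mathsf{Table}}\xspace}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cost}{cost}

\title{Doubly Exponential Is Just Right\\ for Degree-Constrained Spanning Trees}
\author{Claude}{}{}{}{}
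\date{Autonomous unpublished manuscript}
\titlerunning{Doubly Exponential Is Just Right for Degree-Constrained Spanning Trees}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{spanning trees, degree constraints, treedepth, sensitivity, lower bounds}

\begin{document}
\maketitle

\begin{abstract}
Bojikian, Firbas, Ganian, Hoang and Szil\'agyi recently proved that \bdmst and \sdmst are fixed-parameter tractable w.r.t.\ the treedepth $k$ of the input graph. Their proof goes through integer programming and gives no explicit running time.

We determine the optimal dependence on $k$. Both problems, and more generally the problem with arbitrary convex degree costs, can be solved in time $2^{O(2^k)}\cdot n\log n$. Conversely, an algorithm with running time $2^{o(2^k)}\cdot n^{O(1)}$ would imply $\FPT=\Wone$, even if it only handles unweighted graphs. We also settle two neighboring parameterizations. \sdmst is \Wone-hard w.r.t.\ the deletion distance to disjoint paths, and hence w.r.t.\ the feedback vertex number. On weighted graphs, \setmst is \Wone-hard w.r.t.\ the vertex cover number, which answers the main open question of the same authors.
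\end{abstract}

\section{Introduction}
\label{sec:intro}

Finding a cheapest spanning tree becomes \textsf{NP}-hard once the degrees of the tree are restricted, since a spanning tree of maximum degree two is a Hamiltonian path. Degree bounds can be met up to an additive error of one in polynomial time~\cite{FR,SL}, but meeting them exactly calls for structure in the input. We consider the three exact problems studied by Bojikian, Firbas, Ganian, Hoang and Szil\'agyi~\cite{BFGHSa,BFGHSb}. In each of them, every vertex $v$ of an edge-weighted graph comes with a set $D(v)$ of permitted degrees:
\begin{enumerate}
\item in \setmst, the set $D(v)$ is arbitrary;
\item in \bdmst, it is given by an upper bound;
\item in \sdmst, it has a single element.
\end{enumerate}

None of these problems is expected to be fixed-parameter tractable w.r.t.\ treewidth~\cite{BFGHSa}. The main algorithmic result of~\cite{BFGHSb} is that the last two become tractable under the more restrictive parameter \emph{treedepth}, whereas the first stays \Wone-hard. For a graph of treedepth $k$, the proof builds an integer linear program (ILP) of dual treedepth $2^{O(k\log k)}$ and hands it to the algorithm of Kouteck\'y, Levin and Onn~\cite{KLO}. No running time is stated there. The general bound for such programs~\cite{KPW} gives a triply exponential dependence on $k$, and by our estimate the finer bounds for tree-fold programs~\cite{EHKKLO} give $2^{2^{O(k^2\log k)}}$. We are not aware of a faster algorithm, nor of a lower bound that excludes $2^{O(k)}\cdot n^{O(1)}$.

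\subparagraph{Contributions.}
We show that the right dependence on the treedepth is $2^{\Theta(2^k)}$. Our algorithm is combinatorial and near-linear in the number $n$ of vertices. It solves the more general problem \cvxmst, in which every vertex pays a convex function of its degree.

\begin{restatable}{theorem}{thmalg}
\label{thm:alg}
\cvxmst can be solved in time $2^{O(2^k)}\cdot n\log n$ on $n$-vertex graphs of treedepth $k$. In particular, this holds for \bdmst, for \sdmst, and for \setmst when every $D(v)$ is an interval.
\end{restatable}

The proof has two ingredients. First, the difference of two partial solutions splits into small pieces that can be applied independently, and all changes of connectivity are confined to one piece. The size of that piece is only \emph{linear} in the ranks of the two connectivity partitions, so connectivity costs a constant factor per level. Second, we never search around the whole solution at once. A vertex at depth $j$ explores the solutions of each child by short recursive steps, which contributes $O(j^2 2^{k-j}+j^3)$ to the exponent. These contributions sum to $O(2^k)$.

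The exponent cannot be improved by more than a constant factor.

\begin{restatable}{theorem}{thmlower}
\label{thm:lower}
Unless $\FPT=\Wone$, neither \sdmst nor \bdmst can be solved in time $2^{o(2^k)}\cdot n^{O(1)}$ on $n$-vertex graphs of treedepth $k$, even on unweighted graphs.
\end{restatable}

The constant in the exponent can be made arbitrarily small at the price of a larger polynomial factor (\cref{prop:tradeoff}), so there is no optimal constant left to determine. The proof of \cref{thm:lower} rests on a switch gadget that is just a path. The same gadget strengthens Theorem~4 of~\cite{BFGHSb}, which shows hardness w.r.t.\ the deletion distance to pathwidth $4$ and treewidth $3$.

\begin{restatable}{theorem}{thmpaths}
\label{thm:paths}
On unweighted graphs, \sdmst and \bdmst are \Wone-hard w.r.t.\ the vertex deletion distance to disjoint paths, and hence w.r.t.\ the feedback vertex number.
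\end{restatable}

Thus pathwidth $1$ suffices. This is best possible, as the deletion distance to pathwidth $0$ is the vertex cover number, to which \cref{thm:alg} applies.

Finally, we turn to \setmst. It is fixed-parameter tractable w.r.t.\ the vertex cover number on unweighted graphs, and the weighted case was left as the main open problem of~\cite{BFGHSb}, with evidence pointing towards tractability. We prove the opposite.

\begin{restatable}{theorem}{thmvc}
\label{thm:vc}
\setmst is \Wone-hard w.r.t.\ the vertex cover number, even if the edge weights are positive and polynomially bounded.
\end{restatable}

\Cref{tbl:results} compares these results with the previous ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
Degrees & Parameter & Known~\cite{BFGHSb} & This article\\
\hline
specified, bounded & treedepth $k$ & \FPT & $2^{\Theta(2^k)}$ (Thms.~\ref{thm:alg},~\ref{thm:lower})\\
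specified, bounded & distance to pathwidth $p$ & hard for $p=4$ & hard for $p=1$ (Thm.~\ref{thm:paths})\\
arbitrary sets & vertex cover number & \FPT if unweighted & hard if weighted (Thm.~\ref{thm:vc})
\end{tabular}
\smallskip
\caption{Previous and new results. Here ``hard'' stands for \Wone-hard.}
\label{tbl:results}
\end{table}

\subparagraph{Related Techniques.}
We take connectivity partitions, their ranks, and the use of a root with forced edges from~\cite{BFGHSb}. Several other ideas come from integer programming. The recursion in \cref{lem:decomp} follows the bound on Graver elements for small dual treedepth, as presented by Knop, Pilipczuk and Wrochna~\cite{KPW}. We use the Steinitz lemma in the manner of Eisenbrand and Weismantel~\cite{EW}; see~\cite{ERW} for sensitivity of matroid bases under few linear constraints. Hunkenschr\"oder, Kouteck\'y, Levin and Vu~\cite{HKLV} combined sensitivity with sparse updates of a dynamic program to obtain near-linear algorithms, and our caching scheme is in the same spirit.

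Chains of doubling constraints underlie the doubly exponential lower bounds for ILP in~\cite{KPW,HKKLL}, and we use them too. Those bounds assume the Exponential Time Hypothesis. We only need $\FPT\neq\Wone$, which matters in view of recent work that abandons the former hypothesis~\cite{SH}.

\subparagraph{Paper Organization.}
After the preliminaries in \cref{sec:prelim}, we prove \cref{thm:alg} in \cref{sec:alg}. \Cref{sec:spec} contains the proofs of \cref{thm:lower,thm:paths}, and \cref{sec:set} that of \cref{thm:vc}. \Cref{sec:conclusion} gives the trade-off between the two factors of the running time.

\section{Preliminaries}
\label{sec:prelim}

Graphs are simple, and logarithms are binary. We write $[m]=\{1,\dots,m\}$ and $[m]_0=[m]\cup\{0\}$. The symbol $\sd$ denotes symmetric difference and $\|\cdot\|$ the $\ell_1$-norm. For an edge set $F$, the number of its edges at a vertex $u$ is $\deg_F(u)$. A partition $\Pi$ of a set $X$ has \emph{rank} $\rk\Pi=|X|-|\Pi|$.

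Arithmetic operations on weights and costs take unit time. As usual in parameterized lower bounds, $o(2^k)$ stands for $2^k/\lambda(k)$ with $\lambda$ computable, nondecreasing and unbounded. We need the following form of the Steinitz lemma.

\begin{lemma}[\cite{GS}]
\label{lem:steinitz}
If finitely many vectors in $\mathbb R^j$ have norm at most $g$ and sum to zero, then they can be ordered so that every partial sum has norm at most $jg$.
\end{lemma}

\subparagraph{Problem Definitions.}
An instance of \setmst is a connected graph $G$ with weights $\omega\colon E(G)\to\mathbb Z$ and sets $D(v)\subseteq\mathbb N_0$. The task is to find a minimum-weight spanning tree $T$ with $\deg_T(v)\in D(v)$ for all $v$, or to report that none exists. \bdmst and \sdmst are the special cases from \cref{sec:intro}. The latter reduces to the former on the same graph: if the specified degrees sum to $2n-2$, they can be read as upper bounds, and otherwise there is no solution.

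In \cvxmst, each vertex $v$ has instead a convex function $\varphi_v\colon[\deg_G(v)]_0\to\mathbb Z$, given as a table. We seek a spanning tree $T$ that minimizes $\omega(T)+\sum_v\varphi_v(\deg_T(v))$. A nonempty interval $D(v)$ is modeled by letting $\varphi_v(i)$ be $1+\sum_e|\omega(e)|$ times the distance from $i$ to $D(v)$. An optimal tree then satisfies all constraints whenever some tree does.

\subparagraph{Graph Parameters.}
An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Its \emph{height} is the largest number of vertices on a root-to-leaf path, and $\td(G)$ is the minimum height of an elimination forest. If $G$ is connected and $\td(G)=k$, then $|E(G)|\le kn$, and an elimination tree of height $k$ can be found in time $2^{O(k^2)}n$~\cite{RRSS}. A path on $L$ vertices has treedepth $\lfloor\log L\rfloor+1$. The \emph{dual graph} $G_D(A)$ of a matrix $A$ has the rows as vertices, two of them being adjacent if some column is nonzero in both.

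\section{An Optimal Algorithm by Treedepth}
\label{sec:alg}

We start with an arbitrary spanning tree and insert the remaining edges one at a time, maintaining an optimal tree. We will see that an insertion changes only $2^{O(2^k)}$ edges of the optimum, and that these can be found in time $2^{O(2^k)}\log n$.

\subsection{Setup for the Algorithm}

Fix an instance of \cvxmst and an elimination tree $R$ of height $k$ with root $r$. Give $r$ a dummy parent $r_0$ in $R$, add the edge $r_0r$ of weight zero, and shift the argument of $\varphi_r$ by one. From now on, ``vertex'' in the context of $R$ refers to an original vertex, but $r_0$ counts as an ancestor.

Number the edges $e_1,e_2,\dots$ and add $2^{-i}$ to $\omega(e_i)$. The perturbations sum to less than one, so an optimum of the new instance is an optimum of the old one, and distinct edge sets now have distinct costs. The perturbation is only symbolic: a tie between two sets is broken by the first edge of their symmetric difference.

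All notions below refer to the \emph{current graph}, which consists of the edges inserted so far. We write $e^*$ for the edge inserted last.

Let $C$ be a nonempty set of siblings in $R$. Let $A_C$ be the set of their proper ancestors, $V_C$ the set of their descendants including $C$ itself, and $E_C$ the set of edges with an endpoint in $V_C$. All edges of $E_C$ lie within $V_C\cup A_C$. We identify a vertex $v$ with the set $\{v\}$ and call $|A_v|\in[k]$ its \emph{depth}. Let $O(v)$ be the set of edges between $v$ and $A_v$. Then $E_v$ is the disjoint union of $O(v)$ and the sets $E_c$ for the children $c$ of $v$.

\begin{definition}
A \emph{partial solution at $C$} is an acyclic set $F\subseteq E_C$ that connects every vertex of $V_C$ to some vertex of $A_C$. Its \emph{partition} $\Pi_C(F)$ is the partition of $A_C$ induced by the components of $(V_C\cup A_C,F)$. Its \emph{load} is $b_C(F)=(\deg_F(a))_{a\in A_C}$, its \emph{signature} is the pair $(\Pi_C(F),b_C(F))$, and
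\[
\cost_C(F)=\omega(F)+\sum_{u\in V_C}\varphi_u(\deg_F(u)).
\]
We call $F$ \emph{optimal} if it is the cheapest partial solution at $C$ with its signature. We call it \emph{near-optimal} if $\cost_C(F)\le\cost_C(H)$ for every partial solution $H$ at $C$ with the same signature and $e^*\notin F\sd H$.
\end{definition}

We drop the subscript $C$ when it is clear. Every attained signature has a unique optimal partial solution, and optimal implies near-optimal. The partial solutions at $r$ are the spanning trees, and they all have the same signature. The tree that was optimal before $e^*$ was inserted is near-optimal afterwards.

The forest $(V_C\cup A_C,F)$ has $|\Pi_C(F)|$ components, and therefore
\begin{equation}
\label{eq:size}
|F|=|V_C|+\rk\Pi_C(F).
\end{equation}

\begin{lemma}
\label{lem:replace}
Let $C,C'$ be sets of siblings with $V_{C'}\subseteq V_C$, let $F$ be a partial solution at $C$, and let $F'=F\cap E_{C'}$.
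\begin{enumerate}
\item $F'$ is a partial solution at $C'$.
\item If $H'$ is a partial solution at $C'$ with the same partition as $F'$, then $H=(F\setminus F')\cup H'$ is a partial solution at $C$ with the same partition as $F$.
\item If $F$ is optimal (near-optimal), then so is $F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path in $F$ from a vertex of $V_{C'}$ to $A_C$ uses edges of $E_{C'}$ until it first leaves $V_{C'}$, and at that moment it is in $A_{C'}$. This proves the first claim.

The edges of $F\setminus F'$ avoid $V_{C'}$. Hence two vertices outside $V_{C'}$ are connected by $H$ if and only if they are connected by $F$. Also, $H$ connects every vertex of $V_{C'}$ to $A_{C'}$. So $H$ connects all of $V_C$ to $A_C$, induces the same partition as $F$, and has the same number of components. By~\eqref{eq:size} we have $|H|=|F|$, so $H$ is acyclic.

If $H'$ also has the load of $F'$, then $H$ and $F$ have the same degrees outside $V_{C'}$. They thus have the same signature, and $\cost(H)-\cost(F)=\cost(H')-\cost(F')$. As $F\sd H=F'\sd H'$, the third claim follows.
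\end{proof}

Applying~\eqref{eq:size} to a vertex $v$ and to its children shows that every partial solution $F$ at $v$ satisfies
\begin{equation}
\label{eq:rank}
|F\cap O(v)|+\sum_{c\text{ child of }v}\rk\Pi_c(F\cap E_c)=\rk\Pi_v(F)+1.
\end{equation}

For $j\in[k+1]$, we define
\[
g_j=8^{2^{k+1-j}-1},\qquad \sigma_j=2jg_j,\qquad \tau_j=(3jg_j)^{j+2},\qquad N_j=\bigl((j+1)(2\tau_j+1)\bigr)^{j+1}.
\]
Thus $g_{k+1}=1$ and $g_j=8g_{j+1}^2$. If $|A_C|=j+1$, then at most $N_j$ signatures at $C$ have a load within distance $\tau_j$ of a given vector. We have $\tau_j\le N_j$ and
\begin{equation}
\label{eq:sum}
\log N_j=O(j^2 2^{k-j}+j^3),\qquad\text{hence}\qquad \prod_{j=1}^{k}N_j=2^{O(2^k)}.
\end{equation}

\subsection{Decomposition and Sensitivity}

We begin with an elementary fact about integers.

\begin{lemma}
\label{lem:group}
Let $g\ge1$ and $a_0,\dots,a_m$ be integers with $|a_i|\le g$ for $i\ge1$. Then $[m]_0$ can be partitioned into classes such that the sums of the $a_i$ over the classes are all nonnegative or all nonpositive, the class of $0$ has at most $\max(|a_0|,g)+g+1$ elements, and every other class has at most $2g+1$ elements.
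\end{lemma}
\begin{proof}
By symmetry, assume $\sum_ia_i\ge0$. Take a partition into as many classes with nonnegative sums as possible, and consider one class $I$. We order $I$ starting with an element $i_0$, where $i_0=0$ if $0\in I$. If the current partial sum is negative, we append a positive term, which exists because the sum over $I$ is nonnegative. If it is nonnegative and terms remain, we append a negative term, which exists because otherwise $I$ could be split at this point.

All sums of nonempty prefixes lie between $\min(a_{i_0},-g)$ and $\max(a_{i_0},g)$. They are distinct, since the terms between two equal ones could be split off as a new class. Hence $|I|\le\max(|a_{i_0}|,g)+g+1$.
\end{proof}

Given a partial solution $F$ and an edge set $Z$, let $\delta_u(Z)=\deg_{F\sd Z}(u)-\deg_F(u)$. This quantity is additive over disjoint sets $Z$, and $|\delta_u(Z)|\le|Z|$. For sets $Z_0,\dots,Z_m$ and $I\subseteq[m]_0$, we write $Z_I=\bigcup_{i\in I}Z_i$.

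\begin{lemma}
\label{lem:decomp}
Let $F,F'$ be partial solutions at a vertex $v$ of depth $j$, and let $\rho=\rk\Pi(F)+\rk\Pi(F')$. Then $F\sd F'$ is a disjoint union of a possibly empty \emph{core} $Z_0$ and nonempty sets $Z_1,\dots,Z_m$ with the following properties.
\begin{enumerate}
\item $|Z_0|\le\max(1,\rho)\,g_j\le\sigma_j$, and $|Z_i|\le g_j$ for $i\ge1$.
\item For every $I\subseteq[m]_0$, the set $F\sd Z_I$ is a partial solution at $v$. Its partition is $\Pi(F')$ if $0\in I$, and $\Pi(F)$ otherwise.
\item For every $u\in V_v$, the numbers $\delta_u(Z_0),\dots,\delta_u(Z_m)$ are all nonnegative or all nonpositive.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction from the leaves of $R$ upwards and write $g=g_{j+1}$. For each child $c$ of $v$, if there is any, decompose the difference of $F\cap E_c$ and $F'\cap E_c$ by induction. Let $\rho_c$ be the sum of the ranks of their partitions, and call $c$ \emph{linking} if $\rho_c\ge1$.

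Let $Y_0$ consist of $(F\sd F')\cap O(v)$ and the cores of all linking children. Let $Y_1,\dots,Y_s$ be all other nonempty pieces of the children, including the cores of non-linking children. Each of them has at most $g$ edges. By~\eqref{eq:rank},
\[
|Y_0|\le|F\cap O(v)|+|F'\cap O(v)|+\sum_c\rho_c\,g\le(\rho+2)g.
\]

The sets $Y_i$ have Property~2. Indeed, suppose $0\notin I$. Then $F\sd Y_I$ agrees with $F$ on $O(v)$. Its restriction to each $E_c$ is a partial solution with the partition of $F\cap E_c$: for a linking child the core is not applied, and for any other child both possible partitions consist of singletons. We can thus apply \cref{lem:replace} to one child after another. If $0\in I$, the same argument works with $F'$ in place of $F$. The sets $Y_i$ also have Property~3 for every $u\neq v$, since only the pieces of one child contain edges at~$u$.

Both facts survive when sets are merged, provided the one containing $Y_0$ is declared the core. We merge according to \cref{lem:group} with $a_i=\delta_v(Y_i)$, which establishes Property~3 for $v$. The class of $0$ has at most $(\rho+3)g$ further elements, so
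\[
|Z_0|\le(\rho+2)g+(\rho+3)g^2\le(2\rho+5)g^2\le\max(1,\rho)\,g_j.
\]
Every other piece has at most $(2g+1)g\le g_j$ edges. Finally, $\rho\le2(j-1)$.
\end{proof}

We can now show that a small change of the load causes a bounded change of the optimum, however the partition changes.

\begin{lemma}
\label{lem:sens}
Let $F$ be near-optimal and $F'$ optimal at a vertex $v$ of depth $j$. If $\|b(F')-b(F)\|\le\sigma_j$, then $|F\sd F'|\le\tau_j$.
\end{lemma}
\begin{proof}
Take the pieces of \cref{lem:decomp} and write $g=g_j$. Let $y_i=b(F\sd Z_i)-b(F)\in\mathbb Z^j$. Every edge of $E_v$ has at most one endpoint in $A_v$, so $\|y_i\|\le|Z_i|$. Let $J$ be the set of all $i\ge1$ with $e^*\notin Z_i$.

Suppose that $\sum_{i\in I}y_i=0$ for some nonempty $I\subseteq J$. Let $H=F\sd Z_I$ and $H'=F'\sd Z_I=F\sd Z_{[m]_0\setminus I}$. By Property~2, these are partial solutions with the signatures of $F$ and $F'$, respectively. Clearly $\omega(H)+\omega(H')=\omega(F)+\omega(F')$. By Property~3, the degrees of any $u\in V_v$ in $F,H,H',F'$ have the form $x,\ x+\alpha,\ x+\beta,\ x+\alpha+\beta$ with $\alpha\beta\ge0$. Convexity of $\varphi_u$ therefore gives
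\[
\cost(H)+\cost(H')\le\cost(F)+\cost(F').
\]
However, $\cost(H)\ge\cost(F)$ as $F$ is near-optimal, and $\cost(H')>\cost(F')$ as $F'$ is optimal and $H'\neq F'$. So no such $I$ exists.

Apart from the core, at most one piece lies outside $J$. Hence $\|\sum_{i\in J}y_i\|\le2\sigma_j+g\le5jg$. Add at most $5jg$ signed unit vectors to $(y_i)_{i\in J}$ to make the sum zero, and order all vectors by \cref{lem:steinitz}. The added vectors cut the order into at most $5jg+1$ runs. Within a run, the partial sums are distinct by the previous paragraph, and they are integer vectors of norm at most $jg$. Thus $|J|\le(5jg+1)(2jg+1)^j$ and
\[
|F\sd F'|\le\sigma_j+g+g|J|\le3jg+6jg^2(3jg)^j\le\tau_j.\qedhere
\]
\end{proof}

\subsection{The Search Procedures}

Arrange the children of each vertex as the leaves of a balanced binary tree. The set of children below a node of this tree is a \emph{group}; there are $O(n)$ groups in total. We define two mutually recursive procedures. In both, $v$ is a vertex of depth $j$ and the argument $F$ is a near-optimal partial solution, at $v$ or at $C$ respectively. They are to meet the following specifications.
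\begin{itemize}
\item $\Step(v,F)$ returns exactly the optimal partial solutions $H$ at $v$ with $\|b(H)-b(F)\|\le\sigma_j$.
\item $\Table(C,F)$, for a group $C$ of children of $v$, returns at most $N_j$ partial solutions $H$ at $C$ with $|H\sd F|\le\tau_j$, among them all optimal ones with this property.
\end{itemize}

\paragraph*{Computing $\Step(v,F)$}
Let $C$ be the set of all children of $v$. Form all sets $H=S\cup H_C$ with $S\subseteq O(v)$ and $H_C\in\Table(C,F\cap E_C)$; if $v$ is a leaf, take $H_C=\emptyset$. Discard $H$ unless it is a partial solution at $v$ with $\|b(H)-b(F)\|\le\sigma_j$ and $|H\sd F|\le\tau_j$. Return the cheapest remaining set of each signature.

\paragraph*{Computing $\Table(C,F)$ for $|C|\ge2$}
Let $C_1,C_2$ be the two groups directly below $C$. Form all sets $H=H_1\cup H_2$ with $H_i\in\Table(C_i,F\cap E_{C_i})$. Discard $H$ unless it is acyclic and $|H\sd F|\le\tau_j$. Return the cheapest remaining set of each signature.

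\paragraph*{Computing $\Table(\{c\},F)$}
Start with an empty list $\mathcal L$ and call $\Step(c,F)$. Whenever a call returns a set $H\notin\mathcal L$ with $\|b(H)-b(F)\|\le\tau_j$, add $H$ to $\mathcal L$ and call $\Step(c,H)$, whose output is treated in the same way. When no calls remain, return all $H\in\mathcal L$ with $|H\sd F|\le\tau_j$.

\subsection{Proof of Correctness and Running Time}

\begin{lemma}
\label{lem:correct}
Both procedures meet their specifications. Moreover, $\Table(\{c\},F)$ makes at most $N_j+1$ calls $\Step(c,H)$, and each of them has $|H\sd F|\le N_j\tau_{j+1}$.
\end{lemma}
\begin{proof}
We use induction from the bottom up. Restrictions of $F$ are near-optimal by \cref{lem:replace}, and sets returned by \Step are optimal, so all recursive calls have valid arguments.

Consider $\Step(v,F)$, and let $H$ be optimal with $\|b(H)-b(F)\|\le\sigma_j$. By \cref{lem:sens}, $|H\sd F|\le\tau_j$. The restriction $H\cap E_C$ is optimal and differs from $F\cap E_C$ in at most $\tau_j$ edges, so it occurs in the table. Hence $H$ is formed and returned. Conversely, every set that is not discarded has the signature of such an $H$, so nothing else is returned.

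For $|C|\ge2$, an optimal $H$ with $|H\sd F|\le\tau_j$ is formed from its two restrictions for the same reason. The returned sets have distinct signatures and loads within $\tau_j$ of $b(F)$, so there are at most $N_j$ of them.

Now let $C=\{c\}$. The members of $\mathcal L$ are optimal and thus have distinct signatures, which gives $|\mathcal L|\le N_j$. Each is reached from $F$ by a chain of at most $N_j$ calls, and each call changes at most $\tau_{j+1}$ edges. This proves the second statement. Let $H$ be optimal with $|H\sd F|\le\tau_j$. Apply \cref{lem:decomp} to $F$ and $H$, and let $F_i=F\sd(Z_0\cup\dots\cup Z_i)$. In the sequence of partial solutions $F,F_0,\dots,F_m=H$, consecutive loads are at distance at most $\sigma_{j+1}$, and all loads are within $\tau_j$ of $b(F)$. By induction on $i$, the optimal partial solution with the signature of $F_i$ is added to $\mathcal L$. For $i=m$, this is $H$.
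\end{proof}

\thmalg*
\begin{proof}
Let $T$ be the optimal tree before the insertion of $e^*$. By \cref{lem:correct}, $\Step(r,T)$ returns the new optimal tree $T'$, and $|T\sd T'|\le\tau_1$. There are at most $kn$ insertions, so it remains to implement one in time $2^{O(2^k)}\log n$.

\subparagraph{Representation.}
We store $T$ and its degrees explicitly. A partial solution $H$ at $C$ is represented by the list $H\sd(T\cap E_C)$, and returned solutions also carry their partition. The list determines the load and the cost relative to those of $T\cap E_C$, which suffices for all comparisons. To test whether a union is a partial solution and to find its partition, we replace each part by a forest on the ancestors that has the same partition. This takes time polynomial in $k$. A preorder numbering of $R$ decides membership in $E_C$ in constant time. Thus the work of a call, apart from its subcalls, is polynomial in $2^k$, the numbers $N_i$, and the length of the list describing its argument.

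\subparagraph{Caching.}
Between insertions we keep $\Table(C,T\cap E_C)$ for every group $C$. In the initial graph, $T$ is the only spanning tree and hence optimal. The call $\Step(r,T)$ then computes all these tables, because each procedure passes on the restrictions of its own argument. By \cref{lem:correct} and~\eqref{eq:sum}, it visits every vertex and group $2^{O(2^k)}$ times, with lists of length $2^{O(2^k)}$. So the initialization takes time $2^{O(2^k)}n$.

During an insertion, define the \emph{charge} of a call with argument $F$ at $C$ as
\[
\bigl|E_C\cap\bigl((F\sd T)\cup\{e^*\}\bigr)\bigr|.
\]
If a call of \Table has charge zero, then $F=T\cap E_C$ and $E_C$ is unaffected by the insertion. We answer such a call from the cache and execute all others.

\subparagraph{Bounding the Number of Calls.}
Consider a call $\Step(r,F)$ of charge at most $\tau_1+1$. Let $P_j$ be the number and $Q_j$ the total charge of the resulting calls of \Step at depth $j$. Such a call of charge $q$ executes \Table for $O(q\log n)$ groups of children, and the singleton groups among them have total charge at most $q$. By \cref{lem:correct}, a singleton group of charge $q'\ge1$ makes at most $N_j+1$ calls of \Step, each of charge at most $q'+N_j\tau_{j+1}\le q'(1+N_j\tau_{j+1})$. Hence, for $j<k$,
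\[
P_{j+1}\le(N_j+1)\,Q_j\qquad\text{and}\qquad Q_{j+1}\le(N_j+1)(1+N_j\tau_{j+1})\,Q_j.
\]
By~\eqref{eq:sum}, all $P_j$ and $Q_j$ are $2^{O(2^k)}$. Therefore $\Step(r,F)$ takes time $2^{O(2^k)}\log n$.

\subparagraph{Updating the Cache.}
We first run $\Step(r,T)$, which has charge one, to find $T'$. We then run $\Step(r,T')$, which has charge at most $\tau_1+1$, with the same $T$, $e^*$ and cache. This computes $\Table(C,T'\cap E_C)$ for every group $C$ such that $E_C$ meets $(T\sd T')\cup\{e^*\}$. We store these tables, expressed relative to $T'$. All other cached tables remain valid. Finally, we replace $T$ by $T'$.
\end{proof}

\section{W-Hardness for \sdmst}
\label{sec:spec}

In this section we prove \cref{thm:lower,thm:paths}. Both reductions start from \textsc{Multidimensional Subset Sum} (\mss). Its input consists of vectors $p_1,\dots,p_m,\bar t\in\mathbb N_0^d$, and the question is whether some subfamily of the $p_i$ sums to $\bar t$. This problem is \Wone-hard w.r.t.\ $d$ even when all numbers are written in unary~\cite{GKO}. We first show how to express any system of equations over binary variables.

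\subparagraph{Constructing the graph.}
Let $A$ be an integer matrix with $s$ columns. The graph $G_A$ has a \emph{hub} $h_i$ for each row $i$ and one extra hub $z$. A \emph{root} $r$ is adjacent to exactly the hubs, and $D(r)=\{\deg(r)\}$.

For each column $A_j$ we add a \emph{switch}. Let $\ell=\ell_j=\max(2,\|A_j\|)$. Let $u_1,\dots,u_\ell$ list each hub $h_i$ exactly $\max(A_{ij},0)$ times, and let $u'_1,\dots,u'_\ell$ list it exactly $\max(-A_{ij},0)$ times. Both lists are padded with $z$. The switch is a path
\[
a_1\;b_1\,w_1\,c_1\;a_2\;b_2\,w_2\,c_2\;\cdots\;a_{\ell-1}\;b_{\ell-1}\,w_{\ell-1}\,c_{\ell-1}\;a_\ell
\]
on $4\ell-3$ new vertices, attached to the hubs by the edges $a_1u_\ell$ and $a_\ell u'_\ell$ and the edges $b_iu_i$ and $c_iu'_i$ for $i\in[\ell-1]$. Every $a_i$ must have degree one, and all other vertices of the path must have degree two.

\begin{lemma}
\label{lem:switch}
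The spanning trees of $G_A$ that meet the requirements of $r$ and of all switches correspond bijectively to the vectors $x\in\{0,1\}^s$. In the tree for $x$, the hub $h_i$ has degree $\beta_i+(Ax)_i$, where $\beta_i=1+\sum_j\max(-A_{ij},0)$. The sum of the degrees of all hubs does not depend on $x$.
\end{lemma}
\begin{proof}
Such a tree contains all edges at $r$ and, in every switch, the edges $b_iw_i$ and $w_ic_i$. Each $a_i$ has two edges, a left one and a right one, where $a_1u_\ell$ counts as left and $a_\ell u'_\ell$ as right. The tree uses exactly one of them.

If $a_i$ uses its right edge and $a_{i+1}$ its left edge, then $a_ib_iw_ic_ia_{i+1}$ is a connected component, which is impossible. If $a_i$ uses its left edge and $a_{i+1}$ its right edge, then the tree contains $u_ib_iw_ic_iu'_i$. This is a cycle if $u_i=u'_i$, and closes a cycle through $r$ otherwise. Hence all $a_i$ use the same side.

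If they use the left side, we set $x_j=1$. The switch then consists of the pendant paths $u_\ell a_1$ and $u_ib_iw_ic_ia_{i+1}$. Otherwise we set $x_j=0$, and it consists of the pendant paths $u'_\ell a_\ell$ and $u'_ic_iw_ib_ia_i$. Conversely, every combination of these states attaches pendant paths to the star at $r$ and so gives a spanning tree. Switch $j$ adds $\max(-A_{ij},0)+A_{ij}x_j$ to the degree of $h_i$, and it adds $\ell_j$ to the total degree of the hubs in either state.
\end{proof}

\begin{lemma}
\label{lem:system}
Given a system $Ax=b$ in unary, one can in polynomial time either conclude that it has no solution in $\{0,1\}^s$, or specify degrees on $G_A$ that are attained by a spanning tree if and only if it has one. If all columns of $A$ have norm at most $3$, then $\td(G_A)\le\td(G_D(A))+6$.
\end{lemma}
\begin{proof}
Require degree $\beta_i+b_i$ at $h_i$, and give $z$ the remainder of the total degree of the hubs. If one of these numbers is negative, the system has no binary solution. Otherwise the equivalence follows from \cref{lem:switch}.

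For the treedepth, place $r$ and $z$ on top of an optimal elimination forest of $G_D(A)$, viewed as a forest on the hubs $h_i$. The hubs $h_i$ adjacent to one switch form a clique of $G_D(A)$, so they lie on one root-to-leaf path. Below the deepest hub adjacent to the switch we attach an elimination tree of the switch. As a switch is a path on at most $9$ vertices, height $4$ suffices.
\end{proof}

Recall that hardness of \sdmst carries over to \bdmst on the same graph.

\thmpaths*
\begin{proof}
Apply \cref{lem:system} to the matrix with columns $p_1,\dots,p_m$ and to $b=\bar t$. Deleting the root and the $d+1$ hubs leaves the switches, which are disjoint paths.
\end{proof}

\thmlower*
\begin{proof}
Take an instance of \mss of unary size $N\ge2$, and let $L=\lceil\log N\rceil$. For every $i\in[m]$, $h\in[L]_0$ and $q\in[2^h]$, introduce a binary variable $x_{i,h,q}$. The \emph{doubling rows} are
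\[
\sum_{q\in[2^h]}x_{i,h,q}-2\sum_{q\in[2^{h-1}]}x_{i,h-1,q}=0\qquad(i\in[m],\ h\in[L]).
\]
By induction on $h$, they hold if and only if $x_{i,h,q}=x_{i,0,1}$ for all $i,h,q$. Since $\|p_i\|\le2^L$, there are pairwise disjoint sets $I_{i,1},\dots,I_{i,d}\subseteq[2^L]$ with $|I_{i,a}|=(p_i)_a$. The \emph{target rows} are
\[
\sum_{i\in[m]}\sum_{q\in I_{i,a}}x_{i,L,q}=\bar t_a\qquad(a\in[d]).
\]
The system has size $N^{O(1)}$, and it has a binary solution if and only if the \mss instance is positive. Every column has norm at most $3$. Removing the $d$ target rows from the dual graph leaves disjoint paths on $L$ vertices. Thus \cref{lem:system} yields an equivalent unweighted instance with $N^{O(1)}$ vertices and treedepth
\[
k\le d+\log L+7,\qquad\text{that is,}\qquad 2^k\le2^{d+7}L.
\]

Suppose that some algorithm runs in time $2^{2^k/\lambda(k)}n^{O(1)}$, with $\lambda$ computable, nondecreasing and unbounded. If $\lambda(k)\ge2^{d+7}$, it solves our instance in time $2^LN^{O(1)}=N^{O(1)}$. Otherwise $k$ is bounded by a computable function of $d$, and it takes time $f(d)N^{O(1)}$ for a computable $f$. Hence \mss is fixed-parameter tractable, and $\FPT=\Wone$.
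\end{proof}

\section{W-Hardness for \setmst}
\label{sec:set}

To prove \cref{thm:vc}, we first observe that graphs with a small vertex cover can simulate flows with convex costs. We then build a small network whose cost approximates a quadratic form that detects cliques.

An instance of \textsc{List Flow} is a loopless digraph in which every arc $a$ has a positive integer capacity $U_a$ and a convex function $\psi_a\colon\{-U_a,\dots,U_a\}\to\mathbb Z$, and every node $u$ has a list $\Lambda_u\subseteq\mathbb Z$. A \emph{flow} assigns to each arc an integer $f_a$ with $|f_a|\le U_a$. It is \emph{feasible} if the net outflow of each node $u$ belongs to $\Lambda_u$, and its cost is $\sum_a\psi_a(f_a)$. All numbers are given in unary, and lists are restricted to the values that the capacities allow.

\begin{lemma}
\label{lem:flow}
Deciding whether an instance of \textup{\textsc{List Flow}} has a feasible flow of cost below a given bound reduces in polynomial time to \setmst with positive, polynomially bounded weights on a graph in which the nodes form a vertex cover.
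\end{lemma}
\begin{proof}
Join a root $r$ to all nodes by edges of weight zero, and set $D(r)=\{\deg(r)\}$. For each arc $a=(u,v)$, add $2U_a$ \emph{tokens} that are adjacent to $u$ and $v$ and must have degree one. Their edges to $v$ have weight zero. Their edges to $u$ have the weights $\psi_a(i)-\psi_a(i-1)$ for $-U_a<i\le U_a$.

A spanning tree meeting these requirements consists of the star at $r$ and one arbitrary edge per token. Define $f_a$ so that $U_a+f_a$ tokens of $a$ are attached to $u$, and hence $U_a-f_a$ to $v$. The degree of a node $u$ is then its net outflow plus $1+\sum_{a\ni u}U_a$. We let $D(u)$ consist of the nonnegative elements of $\Lambda_u$ shifted by this constant. By convexity, the cheapest tree for a given flow has weight $\sum_a(\psi_a(f_a)-\psi_a(-U_a))$, which is the cost of the flow up to a constant. Finally, adding the same number to all weights makes them positive and changes all spanning trees equally.
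\end{proof}

\subparagraph{Encoding cliques.}
We reduce from \textsc{Multicolored Clique}, which is \Wone-hard w.r.t.\ the number $\kappa\ge2$ of color classes~\cite{CFK}. Let the input graph have $N\ge\kappa$ vertices and at least one edge between any two classes. As is standard, we label the vertices by a Sidon set: the $i$-th vertex gets the label $2N^2i+i^2$. The sum of the labels of two distinct vertices $i,i'$ determines $i+i'$ and $i^2+i'^2$, and hence the pair. All such sums are at most $B=6N^3$.

Let $P=[\kappa]\cup\binom{[\kappa]}2$ and $\nu=|P|$. For $i\in[\kappa]$, let $L_i$ be the set of labels in class $i$. Let $L_{\{i,j\}}$ be the set of negated label sums of the edges between classes $i$ and $j$. There is a multicolored clique if and only if some $x\in\prod_{p\in P}L_p$ is a zero of
\[
Q(x)=\sum_{i<j}\bigl(x_i+x_j+x_{\{i,j\}}\bigr)^2.
\]
Call $\{i,j,\{i,j\}\}$ a \emph{triple}, and let $m_p\le\nu$ be the number of triples containing $p\in P$. Let $\Gamma$ contain one arbitrarily oriented arc for each pair of indices that share a triple. No pair shares two triples. The identity $(a+b+c)^2=3(a^2+b^2+c^2)-(a-b)^2-(b-c)^2-(a-c)^2$ therefore gives
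\begin{equation}
\label{eq:Q}
Q(x)=3\sum_{p\in P}m_px_p^2-\sum_{(p,q)\in\Gamma}(x_p-x_q)^2.
\end{equation}

\subparagraph{Constructing the network.}
Set
\[
K=4\nu^3B^2+1,\qquad U=KB+2\nu B,\qquad M=2U+1,\qquad \gamma_p(a)=(K^2-3Km_p)\,a^2.
\]
Note that $0\le\gamma_p(a)\le K^2B^2$ for $a\in L_p$. The network has a node $o$ and two nodes $p,p'$ for every $p\in P$. Its arcs are the following.
\begin{center}
\begin{tabular}{l|c|c|c}
Arc & Flow & Capacity & Cost\\
\hline
$(p,q)\in\Gamma$ & $z_{pq}$ & $2B$ & $MKz_{pq}^2$\\
$(p,o)$ for $p\in P$ & $y_p$ & $U$ & $My_p^2$\\
$(p,p')$ for $p\in P$ & $f_p$ & $MK^2B^2$ & $-f_p$
\end{tabular}
\end{center}
The list of $p$ is $\{Ka+M\gamma_p(a):a\in L_p\}$, the list of $p'$ consists of the multiples of $M$, and $o$ is unrestricted.

\begin{lemma}
\label{lem:network}
The network has a feasible flow of cost less than $MK$ if and only if there is a multicolored clique.
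\end{lemma}
\begin{proof}
Let $\zeta_p$ be the net outflow of $p$ along the arcs of $\Gamma$, so that $|\zeta_p|\le2\nu B$. In a feasible flow, $M$ divides $f_p$, and
\[
y_p+\zeta_p+f_p=Kx_p+M\gamma_p(x_p)\qquad\text{for some }x_p\in L_p.
\]
Hence $M$ divides $y_p+\zeta_p-Kx_p$, whose absolute value is at most $2U<M$. It follows that
\[
y_p=Kx_p-\zeta_p\qquad\text{and}\qquad f_p=M\gamma_p(x_p).
\]
Conversely, these formulas extend every $x\in\prod_pL_p$ and every $z$ within its capacities to a feasible flow.

We have $\sum_px_p\zeta_p=\sum_{(p,q)\in\Gamma}z_{pq}(x_p-x_q)$. Using~\eqref{eq:Q} in the last step, the cost divided by $M$ is thus
\begin{align*}
&\sum_p(Kx_p-\zeta_p)^2+K\sum_{(p,q)\in\Gamma}z_{pq}^2-\sum_p\gamma_p(x_p)\\
&\qquad=3K\sum_pm_px_p^2+K\sum_{(p,q)\in\Gamma}\bigl(z_{pq}^2-2z_{pq}(x_p-x_q)\bigr)+\sum_p\zeta_p^2\\
&\qquad=K\,Q(x)+K\sum_{(p,q)\in\Gamma}(z_{pq}-x_p+x_q)^2+\sum_p\zeta_p^2.
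\end{align*}
If there is no clique, then $Q(x)\ge1$ and this is at least $K$. If there is one, choose $x$ with $Q(x)=0$ and set $z_{pq}=x_p-x_q$, which respects the capacity $2B$. The value is then $\sum_p\zeta_p^2\le4\nu^3B^2<K$.
\end{proof}

\thmvc*
\begin{proof}
The network has $2\nu+1=O(\kappa^2)$ nodes, its costs are convex, and all its numbers are polynomial in $N$. Combine \cref{lem:flow,lem:network}.
\end{proof}

Without the root, the graph of \cref{lem:flow} is bipartite and all tokens require degree one. So the algorithm of Gutin et al.~\cite{Gutin} for general factors in such graphs, parameterized by the size of the other side, has no weighted analogue unless $\FPT=\Wone$.

The unweighted algorithm of~\cite{BFGHSb} also does not extend from vertex covers to deletion sets that leave small components.

\begin{proposition}
\label{prop:vi}
On unweighted graphs, \setmst is \Wone-hard w.r.t.\ the least $\mu$ such that deleting at most $\mu$ vertices leaves disjoint paths with at most $\mu$ vertices each.
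\end{proposition}
\begin{proof}
Let $A$ have row set $P$ and, for each $i\in[\kappa]$, contain $B$ copies of the $0/1$ column with ones in row $i$ and in all rows $\{i,j\}$. In $G_A$, set $D(h_i)=\{\beta_i+a:a\in L_i\}$ and $D(h_{\{i,j\}})=\{\beta_{\{i,j\}}-a:a\in L_{\{i,j\}}\}$, and leave $z$ unrestricted. Let $\xi_i\in[B]_0$ count the copies of column $i$ whose variable is one. By \cref{lem:switch}, a solution exists if and only if we can achieve $\xi_i\in L_i$ and $-(\xi_i+\xi_j)\in L_{\{i,j\}}$ for all $i<j$, that is, if and only if there is a multicolored clique. Deleting the root and the $\nu+1$ hubs leaves paths on $4\kappa-3$ vertices.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

\Cref{thm:alg,thm:lower} fix the exponent up to a constant factor. One cannot ask for more while the polynomial factor is unspecified: for every $\varepsilon>0$, the next result gives an algorithm with running time $2^{\varepsilon2^k}\cdot n^{O_\varepsilon(1)}$.

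\begin{proposition}
\label{prop:tradeoff}
For every integer $t\ge1$, \cvxmst can be solved in time $2^{O(2^{k-t})}\cdot n^{O(t)}$ on graphs of treedepth $k$, with absolute hidden constants.
\end{proposition}
\begin{proof}
Let $j=2t$. A set $C$ with $|A_C|\le j$ has $n^{O(t)}$ signatures. By \cref{lem:replace}, its optimal partial solutions are unions of optimal partial solutions of its parts, together with a subset of $O(v)$ if $C=\{v\}$. Hence ordinary dynamic programming finishes in time $n^{O(t)}$ once we know all optimal partial solutions at all vertices of depth $j$. If $k<j$, there are no such vertices, and the time $2^{O(k^2)}n$ for finding $R$ can be replaced by $n^{O(k)}$ by trying all roots recursively. So let $k\ge j$, and let $v$ have depth $j$.

By~\eqref{eq:sum}, we have $\sum_{i\ge j}\log N_i=O(j^22^{k-j}+k^4)=O(2^{k-t})$, where we use $t\le k/2$. By \cref{lem:correct}, a call $\Step(v,F)$ without caching thus takes time $2^{O(2^{k-t})}n^{O(1)}$. In the initial graph $T$, the set $T\cap E_v$ is optimal by \cref{lem:replace}. After each edge insertion, we replace it by the output of \Step that has the same signature. This yields one optimal partial solution at $v$ in the whole graph. From it we run the search used for singleton groups, but with no bound on loads or differences. As in \cref{lem:correct}, it finds all optimal partial solutions at $v$, and it makes $n^{O(t)}$ calls of \Step at $v$.
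\end{proof}

We leave two questions open. Can the factor $\log n$ be removed from \cref{thm:alg}? And does \cref{thm:vc} remain true when the edge weights are bounded by a constant? Our reduction needs weights that grow polynomially with the input.

\begin{thebibliography}{99}

\bibitem{BFGHSa}
N.~Bojikian, A.~Firbas, R.~Ganian, H.~P. Hoang, and K.~Szil\'agyi.
Fine-grained complexity of computing degree-constrained spanning trees.
In \emph{ICALP}, 2026.

\bibitem{BFGHSb}
N.~Bojikian, A.~Firbas, R.~Ganian, H.~P. Hoang, and K.~Szil\'agyi.
Not all degree constraints are created equal when computing spanning trees.
arXiv:2608.25530, 2026.

\bibitem{CFK}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{EHKKLO}
F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M. Klein, M.~Kouteck\'y, A.~Levin, and S.~Onn.
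An algorithmic theory of integer programming.
arXiv:1904.01361, 2019.

\bibitem{ERW}
F.~Eisenbrand, L.~Rohwedder, and K.~W\k{e}grzycki.
Sensitivity, proximity and FPT algorithms for exact matroid problems.
arXiv:2404.03747, 2024.

\bibitem{EW}
F.~Eisenbrand and R.~Weismantel.
Proximity results and faster algorithms for integer programming using the Steinitz lemma.
\emph{ACM Trans. Algorithms}, 16(1), 2020.

\bibitem{FR}
M.~F\"urer and B.~Raghavachari.
Approximating the minimum-degree Steiner tree to within one of optimal.
\emph{J. Algorithms}, 17(3), 1994.

\bibitem{GKO}
R.~Ganian, F.~Klute, and S.~Ordyniak.
On structural parameterizations of the bounded-degree vertex deletion problem.
\emph{Algorithmica}, 83(1), 2021.

\bibitem{GS}
V.~S. Grinberg and S.~V. Sevast'yanov.
Value of the Steinitz constant.
\emph{Funct. Anal. Appl.}, 14(2), 1980.

\bibitem{Gutin}
G.~Gutin, E.~J. Kim, A.~Soleimanfallah, S.~Szeider, and A.~Yeo.
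Parameterized complexity results for general factors in bipartite graphs with an application to constraint programming.
\emph{Algorithmica}, 64(1), 2012.

\bibitem{HKKLL}
C.~Hunkenschr\"oder, K.-M. Klein, M.~Kouteck\'y, A.~Lassota, and A.~Levin.
Tight lower bounds for block-structured integer programs.
In \emph{IPCO}, 2024. arXiv:2402.17290.

\bibitem{HKLV}
C.~Hunkenschr\"oder, M.~Kouteck\'y, A.~Levin, and T.~A. Vu.
(Near)-optimal algorithms for sparse separable convex integer programs.
arXiv:2505.22212, 2025.

\bibitem{KPW}
D.~Knop, M.~Pilipczuk, and M.~Wrochna.
Tight complexity lower bounds for integer linear programming with few constraints.
In \emph{STACS}, 2019. arXiv:1811.01296.

\bibitem{KLO}
M.~Kouteck\'y, A.~Levin, and S.~Onn.
A parameterized strongly polynomial algorithm for block structured integer programs.
In \emph{ICALP}, 2018.

\bibitem{SH}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
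ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{RRSS}
F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil, and S.~Sikdar.
A faster parameterized algorithm for treedepth.
In \emph{ICALP}, 2014.

\bibitem{SL}
M.~Singh and L.~C. Lau.
Approximating minimum bounded degree spanning trees to within one of optimal.
\emph{J. ACM}, 62(1), 2015.

\end{thebibliography}

\end{document}
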